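\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ImPart}{\operatorname{Im}}
\newcommand{\tc}{t_{\mathrm{cut}}}
\newcommand{\ph}{\varphi}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\theoremstyle{plain}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\title{Symmetric Riemannian problem on Selberg's\\ weakly symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the natural circle and line bundles over an irreducible Hermitian symmetric space of rank $r$,
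with their series of invariant Riemannian metrics and the limiting sub-Riemannian metric.
The case $r=1$ contains $\PSL_2(\R)$, $\SL_2(\R)$, $\SO_3$ and the Berger spheres.
Over a noncompact base of any rank we find the cut time, the cut locus and the injectivity radius
for every metric of the series. Over a compact base we find the cut time and the cut locus for the
standard metric and all metrics with shorter fibres; for the other metrics we reduce the problem to a
function of one variable. For $r\geqslant3$ and long fibres the cut locus turns out to contain Maxwell points
that are not produced by symmetries. We also prove a sharp lower bound for the cut time over an arbitrary
complete simply connected K\"ahler manifold of nonpositive curvature.
\end{abstract}

\section{Introduction}

To know all shortest arcs of a homogeneous Riemannian manifold, it suffices to fix one point and to find,
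for each geodesic issuing from it, the last moment at which this geodesic is still shortest.
This moment is the \emph{cut time}, and the points reached at it form the \emph{cut locus}.
For a symmetric space both can be read off from the root system~\cite{sakai-sym}.
For weakly symmetric spaces, introduced by A.~Selberg~\cite{selberg}, no such description is known.

Selberg's original example is a circle bundle over the hyperbolic plane. Its cut locus was found by
A.~V.~Podobryaev and Yu.~L.~Sachkov~\cite{ps}. The example is the first member of an infinite series of
weakly symmetric spaces~\cite{av}, in which the hyperbolic plane is replaced by any Hermitian
symmetric space. We call them \emph{Selberg spaces}; in contact geometry they appear as Sasakian
$\phi$-symmetric spaces~\cite{takahashi}. The series contains $\mathrm{Sp}_{2n}(\R)/\SU_n$,
$\SU_{p,q}/(\SU_p\times\SU_q)$, $E_{7(-25)}/E_6$ and their compact duals.
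This paper treats the problem of shortest arcs for the whole series.

Let $X$ be an irreducible Hermitian symmetric space of rank $r$. Put $\kappa=-1$ if $X$ is noncompact and
$\kappa=1$ if it is compact. The Selberg space $P$ is a principal bundle over $X$ with fibre $\R/\ell\Z$,
and its metric depends on the weight $I\in(0,\infty]$ of the fibre; $I=\infty$ is the sub-Riemannian case.
A geodesic is determined, up to isometry, by its vertical momentum $c$ and by the singular values
$v_1\geqslant\dots\geqslant v_r\geqslant0$ of its horizontal velocity. Our main formula says that for
$\kappa=-1$
$$
\tc=\min\Bigl\{\frac{\pi}{\sqrt{c^2-v_r^2}},\ t_\ell\Bigr\},
$$
where $t_\ell$ is the root of an elementary equation and the first entry is $+\infty$ if
$|c|\leqslant v_r$. Thus the \emph{smallest} singular value governs the cut time, in contrast with
compact symmetric spaces. For $\kappa=1$ and $I\leqslant1/r$ we show that $\tc=t_\ell$ whenever $c\neq0$.

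The earlier results known to us concern $r=1$. The Berger spheres were treated by T.~Sakai~\cite{sakai-berger}
and C.~Rakotoniaina~\cite{rak}, the group $\SO_3$ in~\cite{ps-so3}, and the Berger lens spaces
in~\cite{lens}. One of the metrics on $\SL_2(\R)$ is revisited in~\cite{lbd}. The sub-Riemannian limits were
studied by U.~Boscain and F.~Rossi~\cite{br}, V.~N.~Berestovskii and I.~A.~Zubareva~\cite{bz},
and E.~Grong and A.~Vasil'ev~\cite{gv}. In these problems geodesics lose optimality because of a symmetry.
A.~Ardentov and E.~Hakavuori~\cite{ah} note the same for all left-invariant sub-Riemannian problems
that had been solved completely. We find that in the Selberg series this principle holds for every
noncompact base, but fails for every compact base of rank $r\geqslant3$ when the fibres are long.

Table~\ref{tab} summarizes the situation. A point of $P$ is described by radii
$\ph_1\geqslant\dots\geqslant\ph_r$ and a phase $\chi$. The set $Z$ is the hypersurface $\chi=\ell/2$,
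and $R$ is an explicit part of the set $\ph_r=0$. For a compact base and $I>1/r$ we obtain a formula for the
distance and a criterion for cut points on an open dense set, but no closed formula for the cut time.

\begin{table}[h]
\centering
\caption{Cut loci of Selberg spaces.}\label{tab}
\medskip
\begin{tabular}{|l|c|c|l|l|}
\hline
Base & Rank & Metric & Cut locus & Reference\\
\hline
noncompact & $1$ & any $I$ & $Z\cup R$ & \cite{ps,br,bz,gv}\\
compact & $1$ & any $I$ & fixed points of symmetries & \cite{sakai-berger,rak,ps-so3,lens,br}\\
\hline
noncompact & any & any $I$ & $Z\cup R$ & Theorem~\ref{th-locus}\\
compact & any & $I\leqslant1/r$ & explicit part of $\overline Z$ & Theorem~\ref{th-short}\\
compact & any & any $I$ & one-variable criterion & Theorem~\ref{th-any}\\
compact & $\geqslant3$ & $I>2\pi/\ell$ & has nonsymmetric points & Theorem~\ref{th-hidden}\\
\hline
\end{tabular}
\end{table}

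The method of~\cite{ps} compares Maxwell times with conjugate times and applies Hadamard's global
diffeomorphism theorem. We use a different plan:
\begin{enumerate}
\item place every geodesic over a product of $r$ surfaces;
\item express the distance as the cheapest way to split the phase between these surfaces and the fibre;
\item bound the cut time from above by Maxwell times;
\item prove optimality by convexity, in the phase for $\kappa=-1$ and in the cosines of suitable angles
for $\kappa=1$;
\item locate the place where convexity breaks down.
\end{enumerate}
The first step rests on the classical polydisc theorem; it is used for magnetic flows
in~\cite{bim}. Convex duality in the vertical variable is a known tool on step two nilpotent
groups~\cite{li}. Our argument for short fibres is related to the uniqueness of spherical means in a
hemisphere~\cite{bf}.

Sections~\ref{s-geo}--\ref{s-one} are preparatory. Sections~\ref{s-cut} and~\ref{s-inj} deal with a noncompact
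base, Section~\ref{s-comp} with a compact one, and Section~\ref{s-sr} with the limit $I\to\infty$.
In Section~\ref{s-had} the base has variable curvature. The Appendix lists the facts on symmetric spaces
that we use.

\section{Parametrization of geodesics}\label{s-geo}

\subsection{Definitions and notation}

Let $J$ be the complex structure of $X$ and $\Omega(u,w)=\langle Ju,w\rangle$ the K\"ahler form.
Scale the metric so that the largest absolute value of the holomorphic sectional curvature is $4$.
Fix $o\in X$, and let $K$ be the identity component of its isotropy group.
The polydisc (for $\kappa=1$, polysphere) $\Sigma^r\subset X$ and the singular values
$x_1\geqslant\dots\geqslant x_r\geqslant0$ of a vector $x\in T_oX$ are recalled in the Appendix.
The surface $\Sigma$ has a coordinate $z$ and the metric $|dz|^2/(1+\kappa|z|^2)^2$.

\begin{Def}
A \emph{Selberg space} is a principal $\R/\ell\Z$-bundle $\pr:P\to X$ with a connection form $\vartheta$ such that
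$d\vartheta=-2\,\pr^*\Omega$, and with the metric
$$
\pr^*\langle\cdot,\cdot\rangle+I\vartheta^2,\qquad 0<I\leqslant\infty .
$$
For $\kappa=-1$ any $\ell\in(0,\infty]$ is allowed, and $\ell=\infty$ means that the fibre is $\R$.
For $\kappa=1$ the bundle exists when $\ell=2\pi/m$, $m=1,2,\dots$
For $I=\infty$ only curves with $\vartheta(\dot q)=0$ are admitted, and $1/I=0$.
\end{Def}

Put
$$
\eta=\frac{\kappa}{I}-r .
$$
If $X$ is the disc, then $\ell=\pi$ gives $\PSL_2(\R)$ and $\ell=2\pi$ gives $\SL_2(\R)$. In the notation
of~\cite{ps} we have $I=I_3/I_1$ and $I_1=1/4$, and $\eta$ is the same parameter.

Holomorphic isometries of $X$ lift to automorphisms of $(P,\vartheta)$. Hence $P$ is homogeneous and complete.
Fix $e\in P$ over $o$ and lift $K$ so that it fixes $e$.
For $q\in P$ take a shortest vector $x$ with $\exp_ox=\pr(q)$. Its singular values
$\ph=(\ph_1,\dots,\ph_r)$ are the \emph{radii} of $q$. For $\kappa=1$ we have $\ph_1\leqslant\pi/2$.
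Let $U=X$ for $\kappa=-1$, and $U=\{\ph_1<\pi/2\}$ for $\kappa=1$.
The horizontal lifts from $e$ of the radial geodesics form a $K$-invariant section over $U$.
The fibre coordinate $\chi\in\R/\ell\Z$ relative to this section is the \emph{phase}.
We write $|\chi|$ for the least absolute value of a representative.
By (A1) and (A2), \emph{the $K$-orbits over $U$ are exactly the level sets of $(\ph,\chi)$.}

Over $\Sigma^r\cap U$ we have
\begin{equation}\label{e-theta}
\vartheta=d\chi-\sum_{j=1}^r\alpha(z_j),\qquad \alpha(z)=\frac{\ImPart(\bar z\,dz)}{1+\kappa|z|^2}.
\end{equation}
Indeed, the difference of the two sides is a closed form on the base that vanishes on radial geodesics.

\subsection{Optimal control problem}

The squared distance $d^2(e,q)$ is the minimum of the energy
$\int_0^1\bigl(|\dot x|^2+I\vartheta(\dot q)^2\bigr)dt$ over curves $q(t)$ from $e$ to $q$, where $x=\pr(q)$.
For $I=\infty$ the distribution is contact, so all nonconstant minimizers are normal.
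The momentum $c$ conjugate to the fibre variable is conserved, and the equations of geodesics are
\begin{equation}\label{e-geo}
\nabla_{\dot x}\dot x=2c\,J\dot x,\qquad \vartheta(\dot q)=c/I .
\end{equation}
Let $v=(v_1,\dots,v_r)$ be the singular values of $\dot x(0)$. We call $(v;c)$ the \emph{data} of the
geodesic. Its squared speed is $\sum v_j^2+c^2/I$. We do not normalize the speed, so the arc $[0,t]$ with
data $(v;c)$ is the arc $[0,1]$ with data $(tv;tc)$.

We use two standard facts. The end of a shortest arc is its cut point if and only if it is a conjugate point or is reached by a second shortest arc;
for $I=\infty$ see~\cite[Theorem~8.72]{abb}. For $I<\infty$ the cut time is a continuous function of the
initial velocity.

\subsection{Equations of geodesics}

Put $\tau_j^2=c^2+\kappa v_j^2$ and
$$
A_j(t)=\cos\tau_jt+ic\,\frac{\sin\tau_jt}{\tau_j},\qquad B_j(t)=v_j\frac{\sin\tau_jt}{\tau_j}.
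$$
These are entire functions of $\tau_j^2$, which may be negative, and $|A_j|^2+\kappa B_j^2=1$.
Let $\beta_j(t)$ be the continuous argument of $A_j(t)$ with $\beta_j(0)=0$.

\begin{Theorem}\label{th-geo}
Every geodesic from $e$ is taken by an element of $K$ to a geodesic over $\Sigma^r$ given by
\begin{equation}\label{e-exp}
z_j=\frac{B_j}{\bar A_j},\qquad
\chi(t)=\frac{ct}{I}+\sum_{j=1}^r\chi_j(t),\qquad \chi_j(t)=\kappa(\beta_j(t)-ct).
\end{equation}
In particular $\chi(t)=\kappa\bigl(\sum\beta_j(t)+\eta ct\bigr)$. The distance from $0$ to $z_j$ has sine
$|B_j|$ and cosine $|A_j|$ (hyperbolic ones if $\kappa=-1$).
\end{Theorem}

\begin{proof}
By (A1) we may assume that $\dot x(0)=\sum v_je_j$. The submanifold $\Sigma^r$ is complex and totally
geodesic, so the solution of~\eqref{e-geo} stays in it, and the equation splits into $r$ equations on $\Sigma$.
Omit the index $j$. From $\dot A=icA-\kappa vB$ and $\dot B=-icB+vA$ we get
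$\dot z=v/\bar A^2$ and $1+\kappa|z|^2=|A|^{-2}$. Hence
$$
\nabla_{\dot z}\dot z=\ddot z-\frac{2\kappa\bar z\dot z^2}{1+\kappa|z|^2}=2ic\dot z,\qquad
\dot\beta=\frac{c}{|A|^2},\qquad \alpha(\dot z)=\frac{cB^2}{|A|^2}=\kappa(\dot\beta-c).
$$
It remains to apply~\eqref{e-theta}.
\end{proof}

The function $A_j$ can vanish only if $\kappa=1$ and $c=0$. In this case, by continuity in $c$,
formulas~\eqref{e-exp} hold at all times when no $A_j$ vanishes, with $\beta_j=\arg A_j$ taken modulo $2\pi$.

\section{Symmetries and reduction to rank one}

Let $D(\ph,\chi)$ be the squared distance from $e$ to a point with radius $\ph$ and phase $\chi$ in the
simply connected sub-Riemannian space over $\Sigma$. Thus $D(\ph,\chi)$ is the least energy of a curve in
$\Sigma$ from $0$ to a point at distance $\ph$ along which $\int\alpha=\chi$. For $\kappa=1$ we assume
$\ph<\pi/2$, and $D$ is $2\pi$-periodic in $\chi$.

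\begin{Proposition}\label{p-red}
If $q$ lies over $U$ and has radii $\ph$ and phase $\chi$, then
\begin{equation}\label{e-red}
d^2(e,q)=\min\Bigl\{I\chi_0^2+\sum_{j=1}^rD(\ph_j,\chi_j)\ \Big|\ \chi_0+\chi_1+\dots+\chi_r\equiv\chi \pmod\ell\Bigr\},
\end{equation}
where $\chi_0=0$ for $I=\infty$.
\end{Proposition}

\begin{proof}
Move a shortest arc from $e$ to $q$ to the form~\eqref{e-exp} on $[0,1]$. This does not change the radii or
the phase of its end. Hence, after renumbering, its components end at the distances $\ph_j$.
Its energy equals $I\chi_0^2+\sum v_j^2$ with $\chi_0=c/I$, and $v_j^2\geqslant D(\ph_j,\chi_j(1))$.
So the left side of~\eqref{e-red} is not less than the right side.

Conversely, given $\chi_0,\dots,\chi_r$, take curves in $\Sigma$ that realize $D(\ph_j,\chi_j)$. Lift their
product so that $\vartheta(\dot q)=\chi_0$. By~\eqref{e-theta} the lift ends at a point with radii $\ph$ and
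phase $\chi$; for curves passing through $z=\infty$ this follows by approximation.
That point belongs to the orbit $Kq$, so its distance from $e$ is $d(e,q)$.
\end{proof}

We call $(\chi_0,\dots,\chi_r)$ a \emph{splitting}. The proof shows that an arc~\eqref{e-exp} ending over $U$
is shortest if and only if each of its components realizes $D$ and its splitting is optimal.

\section{Maxwell times}

Let $c\neq0$. By the proof of Theorem~\ref{th-geo},
$\dot\chi=c\,\bigl(1/I+\sum B_j^2/|A_j|^2\bigr)$. Each quotient with $v_j>0$ is either periodic or tends to $1$.
So on a nonconstant geodesic the real function $\sgn(c)\chi(t)$ increases strictly from $0$ to $+\infty$.

\begin{Def}
For $c\ne0$ and $\ell<\infty$, let $t_\ell$ be the unique positive root of
$$
\Bigl|\sum_{j=1}^r\beta_j(t)+\eta ct\Bigr|=\frac\ell2 .
$$
In the other cases put $t_\ell=+\infty$.
\end{Def}

\begin{Proposition}\label{p-max}
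$(1)$ $\tc\leqslant t_\ell$.\quad $(2)$ If $v_j>0$ and $\tau_j^2>0$, then $\tc\leqslant\pi/\tau_j$.
\end{Proposition}

\begin{proof}
(1) At time $t_\ell$ the geodesics with data $(v;c)$ and $(v;-c)$ have the same radii, and their phases
$\pm\ell/2$ agree modulo $\ell$. So an element of $K$ moves the second geodesic to one that meets the first
at this time. They are distinct, since their momenta differ.

(2) We have $z_j(\pi/\tau_j)=0$. Rotations of the $j$-th factor give a circle of distinct geodesics that meet at this
time.
\end{proof}

\section{Distance in rank one}\label{s-one}

Let $r=1$, $I=\infty$, and consider arcs on $[0,1]$. The function
$$
G(\zeta)=\frac{\zeta}{\sin^2\sqrt\zeta}=\prod_{k\geqslant1}\Bigl(1-\frac{\zeta}{k^2\pi^2}\Bigr)^{-2}
$$
satisfies $G,G',G''>0$ on $(-\infty,\pi^2)$. Fix $\ph>0$, and put $s=\sinh^2\ph$ for $\kappa=-1$ and
$s=\sin^2\ph$ for $\kappa=1$. By Proposition~\ref{p-max}, a shortest arc ending at radius $\ph$ has
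$\zeta=\tau^2<\pi^2$. Call all geodesic arcs with radius $\ph$ and $\zeta<\pi^2$ \emph{candidates}.
For them $|\beta|\leqslant\pi$, and
\begin{equation}\label{e-cand}
v^2=sG(\zeta),\quad c^2=\zeta-\kappa sG(\zeta),\quad
|A|\cos\beta=\cos\tau,\quad |A|\sin\beta=c\,\frac{\sin\tau}{\tau}.
\end{equation}
Since $|A|$ is fixed, the last two equalities give $d\zeta=2c\,d\beta$ along the family of candidates.
Also $v^2=\kappa(\zeta-c^2)$ and $\chi=\kappa(\beta-c)$. Therefore
\begin{equation}\label{e-var}
d(v^2)=2c\,d\chi .
\end{equation}

\begin{Lemma}\label{l-neg}
Let $\kappa=-1$ and $\ph\geqslant0$.\\
$(1)$ The function $D(\ph,\cdot)$ is even and convex. It is differentiable except at $\ph=\chi=0$, and
$D(0,\chi)=\chi^2+2\pi|\chi|$.\\
$(2)$ For every $c\in\R$ there is exactly one $v\geqslant0$ such that $c^2-v^2\leqslant\pi^2$ and the arc with data
$(v;c)$ ends at radius $\ph$. This arc is shortest. Its phase $h(\ph,c)$ is the only $\chi$ with
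$2c\in\partial_\chi D(\ph,\chi)$.\\
$(3)$ The function $h(\ph,\cdot)$ is odd. It increases strictly for $\ph>0$, and
$h(0,c)=\sgn(c)\max(|c|-\pi,0)$.
\end{Lemma}

\begin{proof}
Let $\ph>0$. The function $\zeta+sG(\zeta)$ has positive derivative and maps $(-\infty,\pi^2)$ onto $\R$.
So the candidates are smoothly parametrized by $c\in\R$. From~\eqref{e-cand} and~\eqref{e-var},
$$
\frac{d\chi}{dc}=\frac{sG'(\zeta)}{1+sG'(\zeta)}>0 .
$$
As $|\chi-c|=|\beta|\leqslant\pi$, the map $c\mapsto\chi$ is an odd diffeomorphism of $\R$. Thus each phase is attained by
exactly one candidate, which must be shortest. By~\eqref{e-var}, $\partial_\chi D=2c$, and this derivative
increases with $\chi$.

Let $\ph=0$. By Proposition~\ref{p-max}, a shortest arc has either $v=0$ and $\chi=0$, or $v>0$ and $\tau=\pi$.
In the second case $v^2=c^2-\pi^2$ and $\chi=c-\pi\sgn c$. This gives the formula for $D(0,\chi)$. The
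subdifferential of this function is $\{2c\}$ in the second case and $[-2\pi,2\pi]$ at $\chi=0$. The latter interval corresponds to
$v=0$, $|c|\leqslant\pi$.
\end{proof}

For $\kappa=1$ and $0<\ph<\pi/2$ put
$$
\tau=\arccos(\cos\ph\cos\beta),\qquad c_\ph(\beta)=\frac{\tau}{\sin\tau}\cos\ph\sin\beta .
$$

\begin{Lemma}\label{l-pos}
Let $\kappa=1$ and $0<\ph<\pi/2$.\\
$(1)$ The shortest arcs ending at radius $\ph$ are parametrized by $\beta\in\R/2\pi\Z$. They have momentum
$c=c_\ph(\beta)$, phase $\chi=\beta-c$ and energy $\tau^2-c^2$. The map $\beta\mapsto\chi$ is an odd increasing
diffeomorphism of $[-\pi,\pi]$, and $\partial_\chi D=2c$.\\
$(2)$ On $(0,\pi)$ we have $c_\ph>0$ and $c_\ph''<0$, and $c_\ph(0)=c_\ph(\pi)=0$.\\
$(3)$ The momentum $c$ decreases strictly in $\ph$, both for fixed $\beta\in(0,\pi)$ and for fixed
$\chi\in(0,\pi)$.
\end{Lemma}

\begin{proof}
By~\eqref{e-cand} a candidate is determined by $\beta$. Every $\beta$ occurs: for $c=c_\ph(\beta)$ and
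$v=\tau\sin\ph/\sin\tau$ one has $c^2+v^2=\tau^2$ and $A(1)=e^{i\beta}\cos\ph$.
Differentiating $c^2=\zeta-sG(\zeta)$ and using $d\zeta=2c\,d\beta$, we obtain
$$
c_\ph'=1-sG'(\zeta),\qquad \frac{d\chi}{d\beta}=sG'(\zeta)>0,\qquad c_\ph''=-2c\,sG''(\zeta).
$$
So each phase is attained by exactly one candidate. This and~\eqref{e-var} prove (1) and (2).
For fixed $\beta\in(0,\pi)$,
$$
\frac{\partial c}{\partial(\cos\ph)}=\sin\beta\,\frac{\tau-\sin\tau\cos\tau}{\sin^3\tau}>0 .
$$
For fixed $\chi$ we have $d\beta=dc$, so this derivative gets divided by $1-c_\ph'=sG'(\zeta)>0$.
\end{proof}

\section{Cut locus}\label{s-cut}

In this section and the next one $\kappa=-1$. Put $t_*=\pi/\sqrt{c^2-v_r^2}$ if $|c|>v_r$, and
$t_*=+\infty$ otherwise.

\begin{Theorem}\label{th-time}
Let $X$ be noncompact. For all $r\geqslant1$, $I\in(0,\infty]$ and $\ell\in(0,\infty]$, every nonconstant geodesic
has cut time
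$$
\tc=\min\{t_*,t_\ell\}.
$$
\end{Theorem}

\begin{proof}
First let $\ell=\infty$. We must show that an arc on $[0,1]$ is shortest if and only if
$c^2-v_j^2\leqslant\pi^2$ for all $j$.
By Lemma~\ref{l-neg}, problem~\eqref{e-red} is convex. A splitting is optimal if and only if there is a number $c'$
with
\begin{equation}\label{e-kkt}
2c'\in\partial_\chi D(\ph_j,\chi_j)\quad(j=1,\dots,r),\qquad \chi_0=c'/I .
\end{equation}
If the inequalities hold, then by Lemma~\ref{l-neg} all components are shortest and~\eqref{e-kkt} holds with $c'=c$.
So the arc is shortest.

Conversely, let the arc be shortest. For $v_j>0$ the inequality follows from Proposition~\ref{p-max}.
We claim that $c'=c$ in~\eqref{e-kkt}. For $I<\infty$ this follows from $\chi_0=c/I$. For $I=\infty$ some $v_i$
is positive, so $D(\ph_i,\cdot)$ is differentiable at $\chi_i$ with derivative $2c$.
Now if $v_j=0$, then $2c\in\partial_\chi D(0,0)$, that is, $|c|\leqslant\pi$.

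Next let $\ell<\infty$. Denote by $F(\ph,\chi)$ the squared distance in the covering space with fibre $\R$.
By~\eqref{e-red} it is even and convex in $\chi$, hence nondecreasing in $|\chi|$. So the minimum
$\min_nF(\ph,\chi+n\ell)$, which is the squared distance in $P$, is attained at a representative in
$[-\ell/2,\ell/2]$. Thus arcs with $t\leqslant\min\{t_*,t_\ell\}$ are shortest in $P$.
A shortest arc in $P$ lifts to a shortest arc, so $\tc\leqslant t_*$. Proposition~\ref{p-max} gives
$\tc\leqslant t_\ell$.
\end{proof}

The number $h(\ph,\pi)$ equals $0$ for $\ph=0$. For $\ph>0$ it equals $\pi-\beta$, where $\zeta<\pi^2$ and
$\beta\in(0,\pi)$ are determined by
$$
\zeta+G(\zeta)\sinh^2\ph=\pi^2,\qquad \cosh\ph\cos\beta=\cos\sqrt\zeta .
$$

\begin{Theorem}\label{th-locus}
Let $X$ be noncompact. The cut locus of $e$ is $Z\cup R$, where
$$
Z=\Bigl\{|\chi|=\frac\ell2\Bigr\},\qquad
R=\Bigl\{q\neq e\ \Big|\ \ph_r=0,\ \ |\chi|\geqslant\frac{\pi}{I}+\sum_{j=1}^rh(\ph_j,\pi)\Bigr\}.
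$$
For $\ell=\infty$ the set $Z$ is empty.
\end{Theorem}

\begin{proof}
Take a shortest arc on $[0,1]$ from $e$ to $q\ne e$. Its real phase lies in $[-\ell/2,\ell/2]$, so $t_\ell=1$ exactly when
$q\in Z$. By Theorem~\ref{th-time} and Lemma~\ref{l-neg}, all $\tau_j^2\leqslant\pi^2$ and
\begin{equation}\label{e-mom}
\chi=\frac cI+\sum_{j=1}^rh(\ph_j,c).
\end{equation}
The equality $t_*=1$ means that some $\tau_j^2$ equals $\pi^2$. This holds if and only if the $j$-th component
ends at $0$ and $|c|\geqslant\pi$. The right side of~\eqref{e-mom} is odd and strictly increasing in $c$, unless
$I=\infty$ and $\ph=0$. Hence $|c|\geqslant\pi$ is equivalent to the inequality that defines $R$.
In the exceptional case both conditions hold for all $q\ne e$.
\end{proof}

For example, let $X$ be the Siegel disc of symmetric matrices $W$ with $\|W\|<1$. The numbers $\tanh\ph_j$ are the
singular values of $W$, so $R$ lies over the complex hypersurface $\det W=0$.
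For $r=1$ and $\ell=\pi$, the set $R$ is not contained in $Z$ exactly when $I>2$, that is, $\eta>-3/2$.
This is the threshold found in~\cite{ps}. Equation~\eqref{e-mom} also gives the optimal synthesis:
one solves a single monotone equation for $c$ and recovers the $v_j$ from Lemma~\ref{l-neg}.

\begin{Corollary}
The first conjugate time equals $t_*$. For $\ell=\infty$ the cut locus coincides with the first conjugate
locus.
\end{Corollary}

\begin{proof}
Conjugate times do not depend on $\ell$, so by Theorem~\ref{th-time} there are none before $t_*$.
Let $t_*<\infty$. If $v_r>0$, rotations of the last factor give a Jacobi field vanishing at $0$ and $t_*$.
If $v_r=0$, such a field is obtained by differentiating~\eqref{e-exp} with respect to $v_r$.
\end{proof}

\begin{Corollary}\label{c-iso}
If a closed curve of length $L$ in $X$ bounds a surface $S$, then
$$
L^2\geqslant4\pi\Bigl|\int_S\Omega\Bigr|+\frac4r\Bigl(\int_S\Omega\Bigr)^2 .
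$$
Equality holds for the diagonal circles of the polydisc.
\end{Corollary}

\begin{proof}
Let $I=\ell=\infty$ and let the curve start at $o$. Its horizontal lift ends at $\ph=0$,
$\chi=2\int_S\Omega$. By convexity the equal splitting is optimal in~\eqref{e-red}, so
$d^2=rD(0,\chi/r)=2\pi|\chi|+\chi^2/r$. This value is realized by $r$ equal circles.
\end{proof}

\begin{Remark}
Reducible bases and fibres of higher dimension need no new argument. Let $X=\prod X_i$, with irreducible noncompact factors
and the metric of $X_i$ multiplied by $m_i>0$. Let the fibre be a Euclidean space $V$, with
$d\vartheta=-2\sum\Omega_i\,y_i$ for some $y_i\in V$. The proof of Proposition~\ref{p-red} shows that $d^2$ is the
minimum of $|\chi_0|^2+\sum m_iD(\ph_{ij},\chi_{ij})$ under the linear constraint
$\chi_0+\sum\chi_{ij}y_i=\chi$. Condition~\eqref{e-kkt} becomes $2c_i\in\partial_\chi D(\ph_{ij},\chi_{ij})$, where
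$c_i=\langle\vartheta(\dot q),y_i\rangle/m_i$ is the momentum of the motion in $X_i$. So the cut time is the
least of the times $t_*$ computed for the factors with these momenta.
\end{Remark}

\section{Injectivity radius}\label{s-inj}

\begin{Corollary}
Let $X$ be noncompact and $I<\infty$. The injectivity radius of $P$ equals $\min\{\pi/\sqrt I,\rho\}$, where
$\rho=\infty$ for $\ell=\infty$, and otherwise
$$
\rho^2=\frac{I\ell^2}{4}\quad\text{if } I\ell\leqslant\pi,\qquad
\rho^2=\frac{(\ell+r\pi)^2}{4(r+1/I)}-\frac{r\pi^2}{4}\quad\text{if } I\ell\geqslant\pi .
$$
\end{Corollary}

\begin{proof}
We minimize $t_*$ and $t_\ell$ over unit speed geodesics. Since $c^2\leqslant I$, the minimum of $t_*$ is
$\pi/\sqrt I$, attained at $v=0$. The infimum of $t_\ell^2$ is $\inf_\ph F(\ph,\ell/2)$.

A curve in $\Sigma$ and its image under the central symmetry in the midpoint of its chord form a closed curve
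of twice the length and twice the phase. Hence $4D(\ph,\chi)\geqslant D(0,2\chi)$, that is,
$D(\ph,\chi)\geqslant\chi^2+\pi|\chi|$. For every $\chi$ equality is attained, by a half circle ($\tau=\pi/2$) or by a
point. By~\eqref{e-red},
$$
\inf t_\ell^2=\min\Bigl\{I\chi_0^2+\sum_{j=1}^r(\chi_j^2+\pi|\chi_j|)\ \Big|\ \sum_{j=0}^r\chi_j=\frac\ell2\Bigr\}.
$$
For $I\ell\leqslant\pi$ the minimum is at $\chi_0=\ell/2$. Otherwise it is at $\chi_0=c/I$,
$\chi_j=c-\pi/2$, where $c=(\ell+r\pi)/(2r+2/I)$. Substitution gives $\rho^2$.
\end{proof}

For $r=1$ and $\ell=\pi$ this yields the three cases of the formula in~\cite{ps}.

\section{Riemannian problem over a compact base}\label{s-comp}

Now $\kappa=1$, $\ell=2\pi/m$ and $\eta=1/I-r$. The function $D(\ph,\cdot)$ is no longer convex.
By Theorem~\ref{th-geo}, a geodesic arc on $[0,1]$ satisfies
\begin{equation}\label{e-comp}
\text{energy}=\sum\tau_j^2+\eta c^2,\qquad \chi=\sum\beta_j+\eta c,\qquad \cos\tau_j=\cos\ph_j\cos\beta_j ,
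\end{equation}
where $\ph_j$ is the radius of its $j$-th component.

\subsection{Short fibres}

Let $\eta\geqslant0$, that is, $I\leqslant1/r$. This range contains the standard metric, which is induced by the Killing
form of the isometry group of $X$. Indeed, the mean of the generators of the rotations of the $r$ factors has
squared length $1/r$ when they are normalized by $\vartheta=1$, and it projects to the vertical vector with $\vartheta=1$.

For $0<\beta<\pi$ and $\beta'\in\R$ put $\delta(\beta,\beta')=(\cos\beta-\cos\beta')/\sin\beta$.
The next lemma is Wolstenholme's inequality, iterated.

\begin{Lemma}\label{l-w}
If $\beta_j>0$ and $\sum\beta_j<\pi$, then
$\sum\delta(\beta_j,\beta_j')\geqslant\delta\bigl(\sum\beta_j,\sum\beta_j'\bigr)$ for all real $\beta_j'$.
\end{Lemma}

\begin{proof}
By induction it suffices to take two terms. With $a=\sin\beta_1$, $b=\sin\beta_2$, $w=\sin(\beta_1+\beta_2)$,
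$$
\delta(\beta_1,\beta_1')+\delta(\beta_2,\beta_2')-\delta(\beta_1+\beta_2,\beta_1'+\beta_2')
=\frac{\bigl|w-be^{i\beta_1'}-ae^{-i\beta_2'}\bigr|^2}{2abw}.
$$
To see this, expand the square: the two sides differ by a constant, and both vanish at $\beta_j'=\beta_j$.
\end{proof}

Below $v_2=\ph_2=0$ if $r=1$, and $\tan(vt)/v=t$ if $v=0$.

\begin{Theorem}\label{th-short}
Let $X$ be compact and $I\leqslant1/r$.\\
$(1)$ If $c\neq0$, then $\tc=t_\ell$.\\
$(2)$ Let $c=0$. If $m\geqslant2$ or $v_1=v_2$, then $\tc=\pi/(2v_1)$. Otherwise $\tc$ is the unique zero of
$$
Y(t)=\eta t+\sum_{j=1}^r\frac{\tan v_jt}{v_j}\qquad\text{in}\quad(t_0,t_1],\qquad
t_0=\frac{\pi}{2v_1},\quad t_1=\min\Bigl\{\frac{\pi}{v_1},\frac{\pi}{2v_2}\Bigr\}.
$$
$(3)$ For $m\geqslant2$ the cut locus is $\{\ph_1<\pi/2,\ |\chi|=\ell/2\}\cup\{\ph_1=\pi/2\}$. For $m=1$ it is
$$
\Bigl\{\ph_1<\frac\pi2,\ \ |\chi|=\pi,\ \ \frac{\tan\ph_1}{\pi-\ph_1}\leqslant\eta+\sum_{j=2}^r\frac{\tan\ph_j}{\ph_j}\Bigr\}
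\cup\Bigl\{\ph_2=\frac\pi2\Bigr\}.
$$
\end{Theorem}

\begin{proof}
(1) In view of Proposition~\ref{p-max}, it suffices to show that an arc on $[0,1]$ with $c>0$ and real phase
$\chi<\ell/2$ is shortest. Put $\beta_0=\eta c$; this term is omitted if $\eta=0$.
All $\beta_j$ are positive and their sum is $\chi<\pi$. In particular $0<\tau_j<\pi$, and the arc ends over $U$.

Take another geodesic arc on $[0,1]$ with the same end, and mark its quantities by primes. After renumbering,
its components have the same radii $\ph_j$. The function $\arccos^2$ is convex on $[-1,1]$, because its derivative at
$\cos\tau$ is $-2\tau/\sin\tau$. Therefore, for $0<\tau<\pi$ and all real $\tau'$,
\begin{equation}\label{e-arc}
\tau'^2-\tau^2\geqslant\frac{2\tau}{\sin\tau}(\cos\tau-\cos\tau').
\end{equation}
We have $\cos\ph_j\sin\beta_j=c\sin\tau_j/\tau_j$. So~\eqref{e-comp} and~\eqref{e-arc} give
$\tau_j'^2-\tau_j^2\geqslant2c\,\delta(\beta_j,\beta_j')$. In the same way,
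$$
\eta(c'^2-c^2)=(\beta_0'^2-\beta_0^2)/\eta\geqslant2c\,\delta(\beta_0,\beta_0').
$$
Add these inequalities and apply Lemma~\ref{l-w}. The second energy exceeds the first by at least
$$
2c\,\frac{\cos\chi-\cos\chi'}{\sin\chi}.
$$
Since $\chi'\equiv\chi\pmod\ell$ and $2\pi\Z\subset\ell\Z$, the distance from $\chi'$ to $2\pi\Z$ is at least $\chi$.
So this number is nonnegative.

(2) By continuity of the cut time, we need the limit of $t_\ell$ as $c\downarrow0$.
For $t<t_0$ we have $\chi(t)\to0$. At $t=\pi/(2\tau_1)$ we have $\beta_1=\pi/2$. Thus $\chi\geqslant\pi/2$ at this time, and
$\chi\geqslant\pi$ if $v_1=v_2$. This proves the first assertion.

Let $m=1$ and $v_1>v_2$. On $(t_0,t_1)$ we have $\chi(t)=\pi+cY(t)+O(c^2)$. The function $Y$ increases on this
interval from $-\infty$ to a positive or infinite limit, so $t_\ell$ tends to its zero. The only exception is the round sphere
$r=1$, $\eta=0$, where $Y(t_1)=0$ and $t_\ell=\pi/\tau_1\to t_1$.

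(3) A point $q\ne e$ lies outside the cut locus if and only if some geodesic reaches it before its cut time.
Before the cut time, geodesics with $c\neq0$ stay over $U$ and have $|\chi|<\ell/2$. Geodesics with $c=0$ stay over $U$ and have
$\chi=0$ for $t<t_0$. By (1) and (2), no cut point has $\ph_1<\pi/2$ and $|\chi|<\ell/2$. This settles the case
$m\geqslant2$.

For $m=1$ there remain the geodesics with $c=0$ and $v_1>v_2$ at times $t_0\leqslant t<\tc$. Scale $t$ to $1$.
If $t_0=1$, they give all points with $\ph_2<\ph_1=\pi/2$. If $t_0<1$, they give the points with phase $\pi$ and radii
$\pi-v_1,v_2,\dots,v_r$, subject to $Y(1)<0$. This inequality reads
$$
\frac{\tan(\pi-v_1)}{v_1}>\eta+\sum_{j\geqslant2}\frac{\tan v_j}{v_j}.
$$
It forces $\pi-v_1>v_2$. So $\ph_1=\pi-v_1$ and $\ph_j=v_j$ for $j\geqslant2$, and the description follows.
\end{proof}

\subsection{Arbitrary fibres}

Let $I\in(0,\infty]$ and $\pi/2>\ph_1\geqslant\dots\geqslant\ph_r>0$. For $\beta\in[0,\pi]$ put $\beta_1=\beta$ and
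$c=c_{\ph_1}(\beta)$. For $j\geqslant2$ let $\beta_j$ be the smallest root in $[0,\pi]$ of $c_{\ph_j}(\beta_j)=c$.
By Lemma~\ref{l-pos} it exists and depends continuously on $(\ph,\beta)$; the dependence is smooth if $\ph_j<\ph_1$. Define
$$
\Phi(\beta)=\sum_{j=1}^r\beta_j+\eta c,\qquad
E(\beta)=\sum_{j=1}^r\arccos^2(\cos\ph_j\cos\beta_j)+\eta c^2 .
$$

\begin{Theorem}\label{th-any}
Let $X$ be compact, and let $q$ have radii $\pi/2>\ph_1>\dots>\ph_r>0$ and phase $\chi\in[0,\ell/2)$. Then
\begin{equation}\label{e-one}
d^2(e,q)=\min\{E(\beta)\mid\beta\in[0,\pi],\ \Phi(\beta)=\chi\}.
\end{equation}
For $\chi>0$, the point $q$ belongs to the cut locus if and only if this minimum is attained at two values of
$\beta$ or at a zero of $\Phi'$.
\end{Theorem}

\begin{proof}
By~\eqref{e-comp}, each root of $\Phi(\beta)=\chi$ gives a geodesic of energy $E(\beta)$ that ends in the orbit
$Kq$. We show that every shortest arc arises in this way.

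Consider its splitting, with $\chi_j\in[-\pi,\pi]$ for $j\geqslant1$. Clearly $\sum_{j\geqslant0}|\chi_j|\geqslant\chi$.
The functions $D(\ph_j,\cdot)$ are even and increase strictly on $[0,\pi]$. So the inequality cannot be strict:
otherwise the numbers $|\chi_j|$, multiplied by a suitable factor less than $1$, would form a cheaper splitting.
As $\chi<\ell/2$, it follows that all $\chi_j\geqslant0$ and $\sum\chi_j=\chi$.
If $\chi=0$, the arc corresponds to $\beta=0$. Otherwise $c>0$ by Lemma~\ref{l-pos}, and the parameters
$\beta_j=\chi_j+c\in(0,\pi)$ of the components satisfy $c_{\ph_j}(\beta_j)=c$.

By Lemma~\ref{l-pos}(3), $\partial_\chi D(\ph_1,\cdot)<\partial_\chi D(\ph_j,\cdot)$ on $(0,\pi)$ for $j\geqslant2$.
If $\chi_j>\chi_1$, then exchanging these two numbers lowers the cost. Hence $\beta_j\leqslant\beta_1$.
Moreover $c_{\ph_j}(\beta_1)>c$, so $\beta_1$ lies strictly between the two roots of $c_{\ph_j}=c$.
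Thus $\beta_j$ is the smaller root, and~\eqref{e-one} is proved.

Let $\chi>0$. The radius of a component is determined by $c$ and $v_j$, so the $v_j$ are distinct, and they are positive.
By (A3), the initial velocity and the point $q$ have the same stabilizer in $K$. So each minimizing $\beta$ gives
exactly one shortest arc to $q$. Also by (A3), $q$ is conjugate along this arc if and only if the map
$(v;c)\mapsto(\ph,\chi)$ degenerates. The smooth map $(\ph,\beta)\mapsto(v;c)$ has a smooth left inverse by
Theorem~\ref{th-geo}, so $(\ph,\beta)$ are local coordinates. In them the map in question is
$(\ph,\beta)\mapsto(\ph,\Phi)$, and its Jacobian is $\Phi'(\beta)$.
\end{proof}

\subsection{Maxwell points without symmetry}

\begin{Theorem}\label{th-hidden}
Let $X$ be compact, $r\geqslant3$ and $m<I\leqslant\infty$. There is a nonempty open set of radii
$\pi/2>\ph_1>\dots>\ph_r>0$ with the following property. For each $\ph$ in this set there is
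$\chi\in(0,\ell/2)$ such that a point with radii $\ph$ and phase $\chi$ is joined to $e$ by two shortest arcs with different data
$(v;|c|)$.
\end{Theorem}

No isometry of $P$ that preserves the fibration maps one of these arcs onto the other, since such isometries preserve
$v$ and $|c|$. Both geodesics lose optimality strictly before the Maxwell times of
Proposition~\ref{p-max}.

\begin{proof}
First let all radii be equal to $\varepsilon$. Let $c_\varepsilon$ attain its maximum $c^*$ at $\beta^*$.
On $[0,\beta^*]$ all $\beta_j$ equal $\beta$, so $\Phi=r(\beta-c)+c/I$ increases there, and
$$
\Phi(\beta^*)\leqslant r(\pi-c^*)+\pi/I .
$$
The formula $c^2=\zeta-G(\zeta)\sin^2\varepsilon$ shows that $c^*\to\pi$ as $\varepsilon\to0$. Since $I>m$, we can fix
$\varepsilon$ so that $\Phi(\beta^*)<\pi/m=\ell/2$.

Now let $\beta=\beta^*+\sigma$ with small $\sigma>0$. Since $c_\varepsilon''(\beta^*)<0$, we have $c=c^*+O(\sigma^2)$ and
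$\beta_j=\beta^*-\sigma+O(\sigma^2)$ for $j\geqslant2$. Therefore
$$
\Phi(\beta^*+\sigma)=\Phi(\beta^*)-(r-2)\sigma+O(\sigma^2).
$$
As $r\geqslant3$, we can fix $\sigma$ so that
\begin{equation}\label{e-back}
\Phi(\beta^*+\sigma)<\Phi(\beta^*),\qquad \Phi<\ell/2\ \text{ on }[0,\beta^*+\sigma].
\end{equation}
These inequalities remain true, with the same $\beta^*$ and $\sigma$, for all distinct radii close to $\varepsilon$.

Fix such radii. Suppose that for every $\chi\in[0,\ell/2)$ the minimum in~\eqref{e-one} is attained at a single
point $\beta(\chi)$. By compactness and continuity of the distance, $\beta(\chi)$ is continuous.
We have $\Phi(\beta(\chi))=\chi$ and $\beta(0)=0$, so it increases strictly. By the second inequality
in~\eqref{e-back}, it exceeds $\beta^*+\sigma$ when $\chi$ is close to $\ell/2$. Then $\Phi$ increases on
$[0,\beta^*+\sigma]$, which contradicts the first inequality.

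So for some $\chi>0$ there are two minimizing values of $\beta$. Both have $c>0$. The radii are distinct, so the data of an arc
determine which $v_j$ belongs to $\ph_1$, and hence determine $\beta$. Thus the two arcs have different data.
\end{proof}

\section{Connection with the sub-Riemannian problem}\label{s-sr}

\begin{Theorem}
Let $X$ be noncompact. Fix data $(v;c)$ with $v\neq0$. As $I\to\infty$, the geodesic, its first conjugate time and its
cut time converge to the sub-Riemannian ones. The Riemannian cut loci increase with $I$, and their union is
dense in the sub-Riemannian cut locus.
\end{Theorem}

\begin{proof}
The parameter $I$ enters~\eqref{e-exp} only through the term $ct/I$, and $t_*$ does not depend on it.
If $t_\ell$ is finite, it is the root of a strictly increasing function that depends continuously on $1/I$.
So Theorem~\ref{th-time} gives the convergence of the cut time. In Theorem~\ref{th-locus} the set $Z$ does not depend on $I$,
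and the threshold that defines $R$ decreases to its value at $I=\infty$.
\end{proof}

\section{Base of variable curvature}\label{s-had}

Part of the convexity used in Section~\ref{s-cut} survives without any homogeneity. Let $X$ be a
complete simply connected K\"ahler manifold of nonpositive sectional curvature. Put $P=X\times\R$ and
$\vartheta=d\chi-\alpha$, where $d\alpha=2\Omega$. Define the metric as before. The geodesics are again given
by~\eqref{e-geo}.

\begin{Theorem}\label{th-had}
For all $I\in(0,\infty]$, every geodesic of $P$ with momentum $c$ is shortest on $[0,\pi/|c|]$.
For $I<\infty$ the injectivity radius equals $\pi/\sqrt I$ at every point, whatever the base is.
\end{Theorem}

\begin{proof}
Scale the time interval to $[0,1]$, so that $|c|\leqslant\pi$. On curves in $X$ with fixed ends consider
$$
S(x)=\int_0^1\bigl(|\dot x|^2-2c\,\alpha(\dot x)\bigr)dt .
$$
The projection of the geodesic is a critical point of $S$. Join it to any other curve by the homotopy $x_s$ in
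which $s\mapsto x_s(t)$ is a geodesic for each $t$. Put $\xi=\partial_sx_s$. Since $\nabla_s\xi=0$,
$\nabla\Omega=0$ and the curvature is nonpositive,
$$
\frac{d^2}{ds^2}S(x_s)\geqslant2\int_0^1|\nabla_t\xi|^2dt-4c\int_0^1\Omega(\xi,\nabla_t\xi)\,dt .
$$
In a parallel unitary frame $\xi$ is a closed curve in $\mathbb C^n$. Its Fourier expansion gives
$2\pi\bigl|\int\Omega(\xi,\nabla_t\xi)\bigr|\leqslant\int|\nabla_t\xi|^2$. So $S(x_s)$ is convex in $s$, and the critical point
is a global minimum.

We have $I\vartheta^2\geqslant2c\vartheta-c^2/I$. So every admissible curve in $P$ with the given ends has energy at least
$S(x)+2c(\chi(1)-\chi(0))-c^2/I$, with equality for the geodesic. This proves the first assertion.

At unit speed $|c|\leqslant\sqrt I$, so the injectivity radius is at least $\pi/\sqrt I$. The fibre is a geodesic
with $c=\sqrt I$. Along it, the linearization of~\eqref{e-geo} has horizontal solutions given by $\ddot\xi=2cJ\dot\xi$. Those
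vanishing at $t=0$ vanish again at $t=\pi/\sqrt I$.
\end{proof}

The bound $\pi/|c|$ is attained in every noncompact Selberg space with $\ell=\infty$ by the geodesics with $v_r=0$.

\section*{Appendix. Some facts on Hermitian symmetric spaces}

See~\cite{helgason,wolf} for (A1) and (A3), and~\cite{sakai-sym} for the compact case of (A2).

\medskip
\noindent(A1) There is a totally geodesic complex submanifold $\Sigma^r\subset X$ through $o$ that is a product of $r$
copies of the simply connected surface $\Sigma$ of curvature $4\kappa$. Let $e_1,\dots,e_r$ be unit vectors tangent
to the factors at $o$. The group $K$ contains the rotations of each factor and elements that permute the $e_j$.
Every $x\in T_oX$ is $K$-conjugate to exactly one vector $\sum x_je_j$ with $x_1\geqslant\dots\geqslant x_r\geqslant0$.
The numbers $x_j$ are the \emph{singular values} of $x$.

\medskip
\noindent(A2) For $\kappa=-1$ the map $\exp_o$ is a diffeomorphism. For $\kappa=1$ the geodesic $\exp_o(tx)$ is shortest on $[0,1]$ if and
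only if $x_1\leqslant\pi/2$. The map $\exp_o$ is a diffeomorphism of $\{x_1<\pi/2\}$ onto the complement of the cut
locus of $o$, and all shortest vectors to a given point are $K$-conjugate.

\medskip
\noindent(A3) The vectors with distinct positive singular values form the principal orbits of $K$. Their stabilizers are
conjugate, and the singular values are smooth coordinates transversal to the orbits.

\end{document}
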